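# An elementary proof of the Tian–Wang compactness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian and Wang proved that warped products $S^2\times_f S^1$ with nonnegative scalar curvature, bounded volume and no small minimal surfaces subconverge to a $W^{1,p}$ metric, $p<2$, of nonnegative distributional scalar curvature. We give a short, self-contained proof. It uses no min-max theory, geometric measure theory, Moser–Trudinger inequality or maximum principle. It also gives an explicit lower bound for the warping function that does not depend on the volume.

## 1. Introduction

For a smooth function $f>0$ on the unit sphere, consider the metric
$$g_f=g_{S^2}+f^2d\varphi^2\qquad\text{on } M=S^2\times S^1,\quad S^1=\mathbb R/2\pi\mathbb Z .$$
Let $\operatorname{MinA}(g_f)$ be the infimum of the areas of closed embedded minimal surfaces in $(M,g_f)$. Unless stated otherwise, derivatives, integrals and the balls $B_r(x)$ on $S^2$ refer to the round metric. Function spaces on $M$ refer to $g_0=g_{S^2}+d\varphi^2$. The standard warped product formulas are
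$$\operatorname{Scal}(g_f)=2-2\frac{\Delta f}{f},\qquad \operatorname{Vol}(g_f)=2\pi\int_{S^2}f. \tag{1}$$
Thus $\operatorname{Scal}(g_f)\ge0$ means $\Delta f\le f$.

**Theorem 1** (Tian–Wang [TW, Theorems 1.3, 1.7, 1.8]). *Suppose that the metrics $g_j=g_{f_j}$, $j\ge1$, satisfy*
$$\operatorname{Scal}(g_j)\ge0,\qquad \operatorname{Vol}(g_j)\le V,\qquad \operatorname{MinA}(g_j)\ge A>0 .$$
*After passing to a subsequence, there is a function $f_\infty$ with the following properties.*

*(i) $f_j\to f_\infty$ in $L^q(S^2)$ for all $1\le q<\infty$.*

*(ii) $f_\infty\in W^{1,p}(S^2)$ for all $1\le p<2$.*

*(iii) $e_\infty:=\operatorname{ess\,inf}f_\infty>0$.*

*(iv) The limit $\overline{f_\infty}(x)=\lim_{r\to0}|B_r|^{-1}\int_{B_r(x)}f_\infty$ exists in $(0,\infty]$ for every $x$. It is lower semicontinuous and equals $f_\infty$ almost everywhere.*

*(v) The metric $g_\infty=g_{S^2}+f_\infty^2d\varphi^2$ lies in $W^{1,p}(M)$ for all $1\le p<2$, and $g_j\to g_\infty$ in $L^q(M)$ for all $1\le q<\infty$.*

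*(vi) The metric $g_\infty$ has nonnegative distributional scalar curvature in the sense of Lee–LeFloch. The total scalar curvatures of the $g_j$ converge to the distributional total scalar curvature of $g_\infty$.*

The definition used in (vi) is recalled in Section 3.

### Previous work

Theorem 1 is motivated by the Gromov–Sormani compactness conjecture. The range $p<2$ is sharp [STW]. The only proof I know is the original one. Its hardest part is (iii), which combines Almgren–Pitts min-max theory, spherical means, a Vitali covering, truncation, and the strong maximum principle for weak supersolutions.

Kazaras and Xu [KX, Section 6] studied warped products through the conformal metric $h=f^2g_{\rm base}$. Its geodesics lift to minimal surfaces, as in Hsiang–Lawson [HL]. C. Wang and Z. Wang [WW] used this correspondence to prove a compactness theorem with varying base metrics. They assume that $h$ is rotationally symmetric, so their result does not contain Theorem 1.

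### What is new

We derive (iii) from the following estimate for a single metric. The lower bound for $f_j$ in [TW] is obtained by contradiction, uses the volume bound, and is not explicit in $A$ and $V$.

**Theorem 2.** *If $\operatorname{Scal}(g_f)\ge0$, then $(M,g_f)$ contains an embedded minimal torus of area at most $4\pi^3e^\pi\min f$. In particular,*
$$\min f\ \ge\ \frac{\operatorname{MinA}(g_f)}{4\pi^3e^\pi}.$$

The proof of Theorem 1 makes three simplifications.

* One first-order differential inequality (Lemma 3) replaces the covering argument, the truncations, the maximum principle and the monotonicity of ball averages.
* One integration by parts for $f^{1/3}$ replaces the Moser–Trudinger inequality and the diagonal argument. Taking powers of a supersolution is a classical device of Moser [M].
* Min-max theory is replaced by finding a shortest loop that bisects a finite weighted set of points (Lemma 4).

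The statement of Lemma 4 is classical; it follows, for example, from Grayson's work on curve shortening [G]. We prove it directly, so that no existence theorem for geodesics or minimal surfaces is assumed. The idea of minimizing length among curves that bisect the total curvature is Poincaré's [P]. It was carried out by Croke [C], Hass–Morgan [HM] and Klingenberg [K], and the difficulty is to obtain an embedded minimizer. Our version uses point masses, allows arbitrary self-intersections, and obtains embeddedness by reversing a subloop, as in the "2-opt" move for travelling salesman tours. I have not seen this version elsewhere.

Beyond basic Riemannian geometry and real analysis, we use only winding numbers and the theorems of Gauss–Bonnet, Arzelà–Ascoli and Rellich–Kondrachov.

## 2. The lower bound

**Lemma 3.** *Let $f>0$ be smooth with $\Delta f\le f$. For all $x\in S^2$ and $0<r<\pi$,*
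$$\int_{\partial B_r(x)}f\le2\pi re^rf(x),\qquad \int_{B_r(x)}f\le\pi r^2e^rf(x).$$

*Proof.* In polar coordinates about $x$, put
$$b(r)=\int_{B_r(x)}f,\qquad \ell(r)=b'(r)=\sin r\int_0^{2\pi}f(r,\theta)\,d\theta .$$
The divergence theorem and the inequality $\cot r\le1/r$ give
$$\ell'=\ell\cot r+\int_{B_r(x)}\Delta f\ \le\ \frac{\ell}{r}+b .$$
Hence $(\ell+b)'\le(1+\frac1r)(\ell+b)$, so $(\ell+b)/(re^r)$ is nonincreasing. Its limit as $r\to0$ is $2\pi f(x)$. This proves the first inequality, and integrating it gives the second. ∎

The next lemma is proved in Section 4, independently of the rest of the paper.

**Lemma 4.** *Let $h$ be a smooth metric on $S^2$ with Gauss curvature $K\ge0$. Suppose that, for some $x$, all the round circles $\partial B_r(x)$ have $h$-length at most $L$. Then $h$ has a simple closed geodesic of length at most $L$.*

*Proof of Theorem 2.* The metric $h=f^2g_{S^2}$ has curvature
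$$K=f^{-2}(1-\Delta\log f)=f^{-2}\Big(1-\frac{\Delta f}{f}+\frac{|\nabla f|^2}{f^2}\Big)\ge0 .$$
Let $x$ be a minimum point of $f$. By Lemma 3, every circle $\partial B_r(x)$ has $h$-length at most $L=2\pi^2e^\pi\min f$. Lemma 4 gives a simple closed $h$-geodesic $\gamma$ with $\int_\gamma f\le L$.

Extend the round unit normal of $\gamma$ to a unit vector field $\nu$ near $\gamma$. The geodesic curvature of $\gamma$ in $h$ and the mean curvature of $\gamma\times S^1$ in $g_f$ are, respectively,
$$\operatorname{div}_h(\nu/f)=f^{-2}\operatorname{div}(f\nu),\qquad \operatorname{div}_{g_f}\nu=f^{-1}\operatorname{div}(f\nu).$$
So the embedded torus $\gamma\times S^1$ is minimal. Its area is $2\pi\int_\gamma f\le2\pi L$. ∎

## 3. Proof of Theorem 1

**Parts (i), (ii) and (v).** Write $f_j=u_j^3$. Dividing $\Delta f_j\le f_j$ by $u_j$ gives
$$3u_j\Delta u_j+6|\nabla u_j|^2\le u_j^2 .$$
Integrating and using (1), we obtain
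$$3\int|\nabla u_j|^2\le\int u_j^2\le\int(1+f_j)\le4\pi+\frac V{2\pi}.$$
Pass to a subsequence with $u_j\rightharpoonup u$ in $W^{1,2}$. In dimension two, $W^{1,2}$ embeds compactly in every $L^q$ with $q<\infty$. Hence $u_j^k\to u^k$ in every such $L^q$, for each positive integer $k$. For $1<p<2$, Hölder's inequality gives
$$\|\nabla(u_j^k)\|_p\le k\,\|u_j^{k-1}\|_{2p/(2-p)}\,\|\nabla u_j\|_2 ,$$
and the right side is bounded in $j$. Therefore $u^k\in W^{1,p}\subset W^{1,1}$, and $u_j^k\rightharpoonup u^k$ in $W^{1,p}$.

Set $f_\infty=u^3$. The case $k=3$ gives (i) and (ii). Since $g_{S^2}$ and $d\varphi$ are $g_0$-parallel, the case $k=6$ gives (v).

**Part (iii).** Theorem 2 gives $f_j\ge A/(4\pi^3e^\pi)$ for all $j$. Hence $e_\infty\ge A/(4\pi^3e^\pi)$. In particular, $g_\infty$ is positive definite almost everywhere.

**Part (iv).** For $w\in L^1(S^2)$ and $0<r<\pi$, the function
$$T_rw(x)=\frac{e^{-r}}{\pi r^2}\int_{B_r(x)}w$$
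is continuous in $x$. Lemma 3 says that $f_j\ge T_rf_j$, and $T_rf_j\to T_rf_\infty$ uniformly by (i). So for each $r$ we have $f_\infty\ge T_rf_\infty$ almost everywhere. Average this over $B_s(x)$ and let $s\to0$. For every $x$ we get
$$\liminf_{s\to0}\frac1{|B_s|}\int_{B_s(x)}f_\infty\ \ge\ \sup_{0<r<\pi}T_rf_\infty(x)\ \ge\ \limsup_{r\to0}\frac1{|B_r|}\int_{B_r(x)}f_\infty .$$
The second inequality holds because $e^{-r}|B_r|/(\pi r^2)\to1$.

Thus $\overline{f_\infty}$ exists everywhere and equals $\sup_rT_rf_\infty$. As a supremum of continuous functions, it is lower semicontinuous. It is at least $e_\infty$ everywhere, and it equals $f_\infty$ at Lebesgue points.

**Part (vi).** Let $D$ be the Levi-Civita connection of $g_0$. For a metric $g$, put $\rho=dv_g/dv_{g_0}$ and
$$\Gamma^k_{ij}=\tfrac12g^{kl}(D_ig_{jl}+D_jg_{il}-D_lg_{ij}),\qquad X^k=g^{ij}\Gamma^k_{ij}-g^{ik}\Gamma^j_{ji},$$
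$$F=g^{ij}\operatorname{Ric}(g_0)_{ij}-(D_kg^{ij})\Gamma^k_{ij}+(D_kg^{ik})\Gamma^j_{ji}+g^{ij}\Gamma^k_{kl}\Gamma^l_{ij}-g^{ij}\Gamma^k_{jl}\Gamma^l_{ik}.$$
Lee and LeFloch [LL] define
$$\langle\operatorname{Scal}(g),\psi\rangle=\int_M\big(-X\cdot D(\rho\psi)+F\rho\psi\big)\,dv_{g_0},\qquad\psi\in C^\infty(M). \tag{2}$$
Nonnegativity means that (2) is nonnegative whenever $\psi\ge0$. The total scalar curvature is the value at $\psi=1$. Since $g_\infty$ need not lie in $W^{1,2}$, the two terms in (2) are added before integrating, exactly as in [TW].

Let $f$ be $f_j$ or $f_\infty$. By (i)–(iii), the product and chain rules below hold almost everywhere. Use a $g_0$-orthonormal frame with $e_3=\partial_\varphi$, and write $f_a=e_af$ for $a=1,2$. The only nonzero components of $Dg$ and $Dg^{-1}$ are $D_ag_{33}=2ff_a$ and $D_ag^{33}=-2f_a/f^3$. So the only nonzero components of $\Gamma$ are
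$$\Gamma^a_{33}=-ff_a,\qquad\Gamma^3_{a3}=\Gamma^3_{3a}=f_a/f .$$
With $Q=|\nabla f|^2/f^2$, we find term by term
$$\rho=f,\qquad X=-2\nabla f/f,\qquad F=2-2Q+0-Q+Q=2-2Q .$$
The terms $\pm2Qf\psi$ in (2) cancel, leaving the finite integral
$$\langle\operatorname{Scal}(g_f),\psi\rangle=2\int_M\big(\nabla f\cdot D\psi+f\psi\big)\,dv_{g_0}. \tag{3}$$
For $f=f_j$, integration by parts and (1) show that (3) equals $\int_M\operatorname{Scal}(g_j)\,\psi\,dv_{g_j}$. Since $f_j\rightharpoonup f_\infty$ in $W^{1,3/2}$, formula (3) gives
$$\langle\operatorname{Scal}(g_\infty),\psi\rangle=\lim_{j\to\infty}\int_M\operatorname{Scal}(g_j)\,\psi\,dv_{g_j}.$$
Taking $\psi\ge0$, and then $\psi=1$, proves (vi). ∎

**Remark.** The proof of (iv) also gives
$$\liminf_{j\to\infty}\,\min f_j\ \ge\ \min T_rf_\infty\ \ge\ e_\infty\,\frac{e^{-r}|B_r|}{\pi r^2}.$$
Letting $r\to0$ yields $\liminf_j\min f_j\ge e_\infty$. This sharpens [TW, Proposition 1.5], which states that $f_j\ge e_\infty/4$ for large $j$.

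## 4. Proof of Lemma 4

In this section all metric notions refer to $h$, except for the given circles $\partial B_r(x)$. Let $\omega=K\,dv_h$. By Gauss–Bonnet, $\omega$ is a nonnegative measure of total mass $4\pi$.

A *loop* is a Lipschitz closed curve, possibly with self-intersections. Colour the complement of a loop $\gamma$ in two colours by the parity of the winding number. Intrinsically, two distinct points $a,b\notin\gamma$ have the same colour exactly when $\gamma$ is zero in $H_1(S^2\setminus\{a,b\};\mathbb Z/2)$. This description shows the following.

* Whether $a$ and $b$ have the same colour is unaffected by a homotopy of $\gamma$ avoiding $a$ and $b$. It is also unaffected by reversing the direction of a subloop.
* The colour classes of a simple loop are its two sides.
* If $\gamma$ runs along a path and back again, only one colour occurs.

### Step 1. A shortest balanced loop

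Fix a small $\delta>0$. Choose a finite $\delta$-net $Z\subset S^2$, whose points we call *pegs*, and a Borel map $P:S^2\to Z$ moving each point by at most $\delta$. Let $\mu=P_*\omega$.

If a loop $\gamma$ has length at most $L$, its closed $\delta$-neighbourhood $N$ is covered by at most $L/\delta+1$ closed balls of radius $2\delta$. So $\omega(N)\le\varepsilon:=C\delta$, where $C$ depends only on $h$ and $L$. We take $\delta$ small enough that $\varepsilon<\pi$. If $E$ is closed and $\partial E\subset\gamma$, then $P^{-1}(E)\subset E\cup N$. Hence
$$\mu(E)\le\omega(E)+\varepsilon,\qquad\text{and in particular}\qquad\mu(\gamma)\le\varepsilon. \tag{4}$$

Call a loop *balanced* if each colour class has $\mu$-mass at most $2\pi$. Pegs on the loop belong to neither class. If $r$ is a $\mu$-median of the round distance from $x$, then $\partial B_r(x)$ is a balanced loop of length at most $L$.

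A loop that is a uniform limit of balanced loops is balanced. Indeed, the finitely many pegs off the limit are eventually off the approximating loops, and are partitioned by them in the same way. Now parametrize a minimizing sequence of balanced loops with constant speed. Arzelà–Ascoli and lower semicontinuity of length give a shortest balanced loop $\gamma$, of length $\lambda\le L$.

By (4), the complement of $\gamma$ has $\mu$-mass greater than $2\pi$, so **both colours occur**. In particular $\lambda>0$. Parametrize $\gamma$ by arclength on $\mathbb R/\lambda\mathbb Z$.

### Step 2. The loop can bend only at pegs that it visits once

Suppose that $\gamma(s)$ is not a peg, or that $\gamma(s)=\gamma(t)$ for some $t\ne s$. Take a small convex ball about $\gamma(s)$ containing no peg except possibly its centre. Take a short interval $I$ about $s$ that is mapped into this ball and, in the second case, does not contain $t$.

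Replace $\gamma|_I$ by the minimizing geodesic with the same endpoints. The set of pegs on the loop does not change, and neither does the partition of the other pegs. So the new loop is balanced, and it cannot be shorter. Thus $\gamma|_I$ is a geodesic. This argument applies to every shortest balanced loop.

### Step 3. The loop is simple

Suppose that $\gamma(s)=\gamma(t)$ with $0<t-s<\lambda$. Reversing $\gamma$ on $[s,t]$ gives another shortest balanced loop $\tilde\gamma$, with $\tilde\gamma(s)=\tilde\gamma(t)$. By Step 2, both loops are geodesics near $s$ and near $t$. They agree just before $s$, so they also agree just after $s$. That is,
$$\gamma(s+\tau)=\gamma(t-\tau) \tag{5}$$
for small $\tau\ge0$. Both sides are geodesics near $\tau=0$, so (5) holds for all small $|\tau|$.

The same reasoning applies at every double point. Hence the set of $\tau$ satisfying (5) is open in the interval
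$$J=\{\tau:\ 0<t-s-2\tau<\lambda\}.$$
This set is also closed in $J$ and contains $0$, so it is all of $J$. Thus $\gamma$ runs along a path of length $\lambda/2$ and back again. Then only one colour occurs, contradicting Step 1.

So $\gamma$ is a simple geodesic polygon whose corners are pegs. Let $U_1$ and $U_2$ be its two open sides. No corner has angle zero, since the two edges there would overlap.

### Step 4. All corners turn the same way

Otherwise there are distinct corners $a_1,a_2$ such that the interior angle of $U_i$ at $a_i$ exceeds $\pi$, for $i=1,2$. The sets $U_1\cup\{a_1\}$ and $U_2\cup\{a_2\}$ are disjoint, so for some $i$,
$$\mu(U_i\cup\{a_i\})\le2\pi .$$
Cut off the corner $a_i$ by a short geodesic chord. This moves the peg $a_i$ into the side $U_i$ and affects no other peg. The new loop is balanced and strictly shorter, a contradiction.

Since $\gamma$ is balanced, each closed side $\overline{U_i}$ has $\mu$-mass at least $2\pi$. By (4),
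$$\omega(U_i)\ge2\pi-\varepsilon\qquad(i=1,2). \tag{6}$$
The exterior angles $\theta_k$ of $U_1$ all have the same sign, and $\omega(U_1)+\omega(U_2)=4\pi$. So Gauss–Bonnet and (6) give
$$\sum_k|\theta_k|=\Big|\sum_k\theta_k\Big|=|2\pi-\omega(U_1)|\le\varepsilon. \tag{7}$$

### Step 5. Passing to the limit

Let $\delta\to0$ along a sequence. We obtain simple unit-speed polygons $\gamma_n$, which we regard as periodic curves on $\mathbb R$, with lengths $\lambda_n\le L$. Pass to a subsequence such that $\lambda_n\to\lambda_\infty$ and the initial vectors $\gamma_n'(0^+)$ converge to a unit vector $v$. We have $\lambda_\infty>0$. Otherwise one side of $\gamma_n$ would lie in a ball of radius tending to zero, contrary to (6).

Let $\sigma$ be the geodesic with $\sigma'(0)=v$, and fix $R>0$. On $[0,R]$, the unit tangent vector of $\gamma_n$ follows the geodesic flow except for jumps at the corners. By (7), the total size of these jumps tends to zero. The time-$t$ maps of the geodesic flow, for $0\le t\le R$, have a common Lipschitz constant on the unit tangent bundle. Summing the effects of the jumps shows that $\gamma_n\to\sigma$ uniformly on $[0,R]$. As $R$ is arbitrary, $\sigma$ is periodic with period $\lambda_\infty\le L$.

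A transverse self-crossing of a curve on a surface persists under small uniform perturbations. The $\gamma_n$ are simple, so $\sigma$ has no such crossing. Thus $\sigma(s)=\sigma(t)$ implies $\sigma'(s)=\pm\sigma'(t)$. The minus sign would give $\sigma(s+\tau)=\sigma(t-\tau)$ for all $\tau$, and hence $\sigma'(\frac{s+t}2)=0$, which is impossible. The plus sign means that $t-s$ is a period of $\sigma$.

Therefore $\sigma$, taken over its least period, is a simple closed geodesic of length at most $L$. This proves Lemma 4 and completes the proofs of Theorems 1 and 2. ∎
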